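\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pol}{Pol}

\title{Determination of the Galois images of abelian surfaces with
$\End(A)=\Z$ without the classification of maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieulefait showed how to compute a finite set of primes outside which the
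Galois representations of a principally polarized abelian surface over $\Q$
with $\End(A)=\Z$ are surjective. We give a simpler proof of this theorem.
Mitchell's classification of the maximal subgroups of $\PSp(4,\F_\ell)$ is
replaced by a direct argument, valid for all $\ell\geq 11$, which uses one
element of inertia and a sum over the cosets of a Sylow normalizer. Serre's
open image theorem is obtained along the way instead of being assumed.

\medskip
\noindent Mathematics Subject Classification: 11F80, 11G10, 20C20
\end{abstract}

\section{Introduction}

Throughout, $A$ is a principally polarized abelian surface over $\Q$ with
$\End_{\overline{\Q}}(A)=\Z$. Write $\bar\rho_\ell$ for the representation of
$G_\Q$ on $A[\ell]$, $G_\ell\subseteq\GSp(4,\F_\ell)$ for its image, and
$G_{\ell^\infty}\subseteq\GSp(4,\Z_\ell)$ for the image of $G_\Q$ on the Tate
module. The starting point of the subject is the following.

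\begin{teo}[Serre, {[Se 86]}]\label{serre}
The group $G_{\ell^\infty}$ equals $\GSp(4,\Z_\ell)$ for all but finitely many
$\ell$.
\end{teo}

Dieulefait [Di 02] made this effective: he gave an algorithm producing a finite
set $\mathcal F$ which contains every exceptional prime. His theorem assumes
Serre's modularity conjecture, which has since been proved. The purpose of this
article is to prove his theorem in a simpler way.

To state it, let $c$ be the conductor of $A$ or any multiple of it. (The bounds
of [B-K 94] give such a multiple from the list of bad primes.) For a prime
$p\nmid c$ and $q=p^f$, the characteristic polynomial of $(\Frob p)^f$ has the
form
$$\Pol_q(x)=x^4-a_qx^3+b_qx^2-qa_qx+q^2\in\Z[x]$$
and is found by counting points. We have $\Pol_p(x)=x^2Q_p(x+p/x)$, where
$Q_p(y)=y^2-a_py+b_p-2p$. Let $d$ be the largest integer with $d^2\mid c$, take
for $f$ the order of $p$ modulo $d$, and define the integers
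\begin{align*}
R_p&=\Pol_q(1)\,\bigl(a_q^2-4b_q+8q\bigr)\,
     \bigl(qa_q^2-(q+1)^2(b_q-q^2-1)\bigr),\\
H_p&=\prod_{t\mid c,\ t^2\leq c}\det\bigl(Q_p(T_p)\mid S_2(\Gamma_0(t))\bigr),
\end{align*}
where $T_p$ is the Hecke operator. Let $\Phi$ be the finite set of non-trivial
quadratic characters of $G_\Q$ unramified at all primes not dividing $c$.

\begin{teo}\label{main}
\textup{(1)} There are primes $p_0$ and $p_\phi$ $(\phi\in\Phi)$, not dividing
$c$, with
$$R_{p_0}H_{p_0}\neq0,\qquad \phi(p_\phi)=-1,\qquad a_{p_\phi}\neq0 .$$
\textup{(2)} For any such primes, let $\mathcal F$ be the set of prime divisors
of
$$2\cdot3\cdot5\cdot7\cdot c\cdot p_0R_{p_0}H_{p_0}
\prod_{\phi\in\Phi}p_\phi\,a_{p_\phi}.$$
Then $G_\ell=\GSp(4,\F_\ell)$ and $G_{\ell^\infty}=\GSp(4,\Z_\ell)$ for every
prime $\ell\notin\mathcal F$.
\end{teo}

The algorithm consists in running through the primes until $p_0$ and the
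$p_\phi$ have been found. The congruences behind $R_p$, $H_p$ and $a_{p_\phi}$
are those of [Di 02]. As in that paper, the bad primes and the primes up to $7$
are left to be examined individually.

\medskip
The proof in [Di 02] goes through Mitchell's list [Mi 14] of the maximal
subgroups of $\PSp(4,\F_\ell)$, compares its eight types with the possible
shapes of inertia at $\ell$, and appeals to Theorem \ref{serre} for
termination. The same classification underlies the refined algorithm of
[BBK+ 24]. It also underlies the bound of Lombardo [Lo 16] (see also [Ka 03]),
who uses isogeny estimates from transcendence theory in place of modularity.
Such estimates are used as well in Zywina's theorem for general abelian
varieties [Zy 19].

Our proof uses no classification of subgroups, no list of inertia types and no
isogeny estimate, and it does not assume Theorem \ref{serre}. All the group
theory is in Proposition \ref{group}, which is proved from textbook facts. The
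arithmetic results that we quote were already needed in [Di 02]: Raynaud's
theorem, Serre's conjecture, Serre's lifting lemma, and, only for termination,
the theorem of Faltings on which Theorem \ref{serre} rests.

Several ingredients of Proposition \ref{group} have a long history. The
commutator estimate in Step 1 comes from the proof of Jordan's theorem by
Bieberbach and Frobenius [Fr 11]; see also [Bl 17]. The sum over cosets in
Lemma \ref{average} is the transfer underlying the Green correspondence
[Gr 64], and its use for modules of small dimension is in the spirit of Feit
[Fe 66]. The conclusion of Step 3 is classical; see [A-D-W 16] for a general
statement. The idea of exploiting the smallness of the exponents of tame inertia
is Serre's ([Se 72], [Se 86]; see also [Ha 11]), and inertia is used against
the symmetric cube in [Di 02] and [Lo 16].

\section{Main Tools}

From now on $\ell\geq11$, $k=\overline{\F}_\ell$, and $V=\F_\ell^4\otimes k$,
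with its symplectic form $\langle\ ,\ \rangle$. A \emph{transvection} is an
element $u\in\Sp(4,\F_\ell)$ such that $u-1$ has rank one.

\subsection{Subgroups of $\GSp(4,\F_\ell)$}

\begin{prop}\label{group}
Let $G\subseteq\GSp(4,\F_\ell)$ be a subgroup and let $\sigma\in G$. Suppose
that:
\begin{itemize}
\item[(a)] $G$ is irreducible on $V$ and does not permute two complementary
planes of $V$;
\item[(b)] the eigenvalues of $\sigma$ cannot be listed as
$\lambda,\lambda\mu,\lambda\mu^2,\lambda\mu^3$ with $\lambda,\mu\in k^*$ (in
particular they are not all equal);
\item[(c)] some injective homomorphism $\iota:k^*\to\CC^*$ sends these
eigenvalues into an arc of the unit circle of length less than $\pi/3$.
\end{itemize}
Then $G$ contains $\Sp(4,\F_\ell)$.
\end{prop}

The point of the proof is that the normalizer of a Sylow $\ell$-subgroup is
easy to describe, and that the following lemma passes from this normalizer to
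the whole group.

\begin{lema}\label{average}
Let a finite group $G\subseteq\GL(V)$ act on $M=\End(V)$ by conjugation. Let
$P$ be a Sylow $\ell$-subgroup of $G$ and $N$ its normalizer. Let
$D\subseteq M$ be a subspace of dimension at most $4$ on which the form
$\tr(XY)$ is non-degenerate. If $D$ is stable under $N$, then it is stable
under $G$.
\end{lema}

\begin{proof}
The orthogonal projection $e\in\End(M)$ onto $D$ commutes with $N$, so
$$E=\sum_{gN\in G/N}geg^{-1}$$
is well defined and commutes with $G$. It is enough to show that $E^2=e$.

The only point of $G/N$ fixed by $P$ is the trivial coset, since $P$ is the
only Sylow $\ell$-subgroup of $N$. The stabilizer of any other point lies in a
normal subgroup $P'$ of index $\ell$ in $P$, and its orbit splits into $\ell$
orbits of $P'$, permuted cyclically by any $u\in P\setminus P'$. Hence
$\nu=E-e$ is a sum of terms
$$(1+T+\dots+T^{\ell-1})F=(T-1)^{\ell-1}F,$$
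where $F\in\End(M)$ and $T$ is conjugation by some $u\in P$. Let $I$ be the
augmentation ideal of $k[P]$. As
$(T-1)F=\bigl((u-1)F-F(u-1)\bigr)u^{-1}$, we get
$$\nu\in\sum_{i+j=\ell-1}I^i\End(M)\,I^j .$$
In a suitable basis $P$ is upper unitriangular, and filtering $M$ by the seven
diagonals of a $4\times4$ matrix shows that $I^7M=0$. Since $\ell-1\geq10$,
only terms with $i,j\geq4$ remain. It follows that $\nu^2=0$. Moreover
$I^4D=0$ because $\dim D\leq4$, so $eI^4=I^4e=0$ and $e\nu=\nu e=0$. Thus
$E^2=(e+\nu)^2=e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
\textbf{Step 1: $\ell$ divides the order of $G$.}
Suppose not. Then $V$ lifts to a faithful unitary representation of $G$, in
which the eigenvalues of each element are the images under $\iota$ of its
eigenvalues on $V$ ([Se 77], 15.5 and 18.1). We work in this representation,
with the norm $\|B\|^2=\tr(BB^*)$. By (c), the eigenvalues of $\sigma$ are at
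mutual distance less than $1$. Diagonalizing $\sigma$, we see that
$\|B\sigma-\sigma B\|<\|B\|$ for every matrix $B\neq0$.

Assume that some $G$-conjugate $\tau$ of $\sigma$ does not commute with
$\sigma$, and take $\tau$ with $\|\tau-\sigma\|$ minimal. Then
$\sigma'=\tau\sigma\tau^{-1}$ is different from $\sigma$, and
$$\|\sigma'-\sigma\|=\|(\tau-\sigma)\sigma-\sigma(\tau-\sigma)\|
<\|\tau-\sigma\| .$$
So $\sigma'$ commutes with $\sigma$, and there is a unit vector $v$ with
$\sigma v=\lambda v$, $\sigma'v=\lambda'v$ and $\lambda\neq\lambda'$. The
vector $\tau^{-1}v$ is a $\lambda'$-eigenvector of $\sigma$, hence is
orthogonal to $v$. But its hermitian product with $v$ is a convex combination
of the eigenvalues of $\tau^{-1}$, and this is non-zero by (c).

Therefore the conjugates of $\sigma$ generate an abelian normal subgroup of
$G$, which is not scalar by (b). Its eigenspaces in $V$ are permuted
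transitively by $G$, so they are two planes or four lines. If they are four
lines, their characters are distinct, so each line pairs non-trivially under
$\langle\ ,\ \rangle$ with exactly one other, and the two pairs span planes
permuted by $G$. Both cases contradict (a).

\medskip\noindent
\textbf{Step 2: $G$ contains a transvection.}
Suppose not. Let $P\subseteq\Sp(4,\F_\ell)$ be a Sylow $\ell$-subgroup of $G$.
By the Schur--Zassenhaus theorem its normalizer is $N=P\rtimes S$ with $S$ of
order prime to $\ell$. Choose $z\neq1$ in the centre of $P$ and put $X=\log z$.
(The series for $\log$ and $\exp$ stop at degree $3$.) The logarithms of the
elements of $P$ are skew-adjoint for $\langle\ ,\ \rangle$.

\smallskip\noindent
$\bullet$ \emph{Case 1: $X^3\neq0$.} Any matrix commuting with $X$ is a
polynomial in $X$. So for $u\in P$ skew-adjointness gives $\log u=sX+tX^3$ with
$s,t\in\F_\ell$. Here $t=0$, for otherwise $uz^{-s}=1+tX^3$ is a transvection.
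Thus $z$ generates $P$, and $N$ normalizes the line $kX$. By Maschke's theorem
$S$ stabilizes a line $kv$ complementary to $\ker X^3$.

Using the basis $v,Xv,X^2v,X^3v$, identify $V$ with the space of cubic forms in
$x,y$ in such a way that $v=y^3$ and $X=x\partial_y$. Then $z$ is the
substitution $y\mapsto x+y$. An element $g\in S$ with $gv=\lambda v$ and
$gXg^{-1}=\mu X$ is $\lambda$ times the substitution $x\mapsto\mu x$. Hence $N$
normalizes the Lie algebra $D\cong\mathfrak{sl}_2(k)$ spanned by
$x\partial_y$, $y\partial_x$ and $x\partial_x-y\partial_y$. The trace form on
$D$ is $10$ times that of the standard representation of $\mathfrak{sl}_2$, so
it is non-degenerate. By Lemma \ref{average}, $\sigma$ normalizes $D$.

Every automorphism of $\mathfrak{sl}_2(k)$ is induced by $\GL(2,k)$, and $D$ is
irreducible on $V$. By Schur's lemma $\sigma$ is a scalar multiple of a linear
substitution in $x,y$. Its eigenvalues are then proportional to
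$\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3$ for some $\alpha,\beta$, which
contradicts (b).

\smallskip\noindent
$\bullet$ \emph{Case 2: $X^3=0$.} The rank of $X^2$ is at most $1$, and it is
even because $\langle X^2v,w\rangle$ is alternating. So $X^2=0$. Since $z$ is
not a transvection, $L=\ker X=XV$ is a plane, and $L=L^\perp$. The group $P$
preserves the non-degenerate symmetric form $\langle Xv,w\rangle$ on $V/L$.
Being an $\ell$-group, it fixes both isotropic lines pointwise. So it acts
trivially on $V/L$, and by duality on $L$. In particular $L=V^P$ is stable
under $N$.

The map $u\mapsto\langle(u-1)v,w\rangle$ now identifies $P$ with an
$\F_\ell$-space $\mathcal P$ of symmetric forms on $V/L$, which we view as
binary quadratic forms. The discriminant is a non-degenerate quadratic form on
the three-dimensional space of all binary quadratic forms. It has no
non-trivial zero on $\mathcal P$, as $P$ contains no transvection. Hence
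$\dim\mathcal P\leq2$, and either $\mathcal P$ or its orthogonal complement is
spanned by one form of non-zero discriminant. In suitable coordinates on $V/L$
this form is $xy$. Then $N$ permutes the two coordinate axes, and
$$\mathcal P\otimes k=k\,xy\qquad\text{or}\qquad
\mathcal P\otimes k=k\,x^2+k\,y^2 .$$
Lift the axes to lines $kv_1,kv_2$ in an $S$-stable complement of $L$. In both
cases $(u-1)v_i\in kXv_i$ for all $u\in P$. So $V$ is the direct sum of the
$P$-stable planes $W_i=kv_i+kXv_i$, and $S$ permutes them since
$W_i=k[P]v_i$. Let $J$ act as $1$ on $W_1$ and as $-1$ on $W_2$. Then $N$
normalizes $D=kJ$, and $\tr J^2=4\neq0$. By Lemma \ref{average}, $G$ normalizes
$kJ$. So it permutes $W_1$ and $W_2$, which contradicts (a).

\medskip\noindent
\textbf{Step 3: $G$ contains every transvection.}
Let $Y$ be the set of $y\in\F_\ell^4$ such that $G$ contains the maps
$v\mapsto v+t\langle v,y\rangle y$ for all $t\in\F_\ell$. These maps are the
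powers of any one of them with $t\neq0$, so $Y\neq\{0\}$ by Step 2. The set $Y$
is stable under $G$ and under scalars, and therefore spans $\F_\ell^4$.
Applying the above maps to a second vector of $Y$ gives:
\begin{equation}\label{span}
y,y'\in Y,\quad\langle y,y'\rangle\neq0\quad\Longrightarrow\quad
\F_\ell\,y+\F_\ell\,y'\subseteq Y .
\end{equation}
So $Y$ contains a non-degenerate plane $W$, and $G$ contains $\SL(W)$, acting
trivially on $W^\perp$.

If $Y\subseteq W\cup W^\perp$, then $G$ permutes $W$ and $W^\perp$, contrary to
(a). So $Y$ contains some $a+b$ with $0\neq a\in W$ and $0\neq b\in W^\perp$.
As $Y$ spans, it also contains some $a'+b'$ with $a'\in W$, $b'\in W^\perp$ and
$\langle b,b'\rangle\neq0$. We may suppose $a'\neq0$, since otherwise
(\ref{span}) allows us to add $a+b$. Using scalars and $\SL(W)$ we get
$-a\pm b'\in Y$. Now (\ref{span}) gives first $b\pm b'\in Y$ and then
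$W^\perp\subseteq Y$. Thus $G$ contains $\SL(W)\times\SL(W^\perp)$, and the
orbit of $a+b$ under this group is the complement of $W\cup W^\perp$. Hence
$Y=\F_\ell^4$. The transvections generate $\Sp(4,\F_\ell)$, so the proof is
complete.
\end{proof}

\subsection{One element of inertia}

In what follows $\ell\nmid c$ and $V=A[\ell]\otimes k$. The multiplier of
$\bar\rho_\ell$ is the mod $\ell$ cyclotomic character $\chi$. Let $\psi_n$
denote a fundamental character of level $n$ of the inertia group $I_\ell$. It
maps onto $\F_{\ell^n}^*$, and $\psi_1=\chi|_{I_\ell}$.

\begin{teo}[{[Ra 74]}, Corollaire 3.4.4]\label{raynaud}
Every Jordan--H\"older factor of $V|_{I_\ell}$ is a character
$\psi_n^{\,d_0+d_1\ell+\dots+d_{n-1}\ell^{n-1}}$ with $n\leq4$ and all
$d_i\in\{0,1\}$.
\end{teo}

We treat all levels at once by passing to level $12$: for $n\leq4$ one can take
$\psi_n=\psi_{12}^{\,1+\ell^n+\dots+\ell^{12-n}}$. Fix $\gamma\in I_\ell$ such
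that $\zeta=\psi_{12}(\gamma)$ generates $\F_{\ell^{12}}^*$, and put
$$\sigma=\bar\rho_\ell(\gamma),\qquad s=1+\ell+\dots+\ell^{11}.$$
Then $\zeta$ has order $(\ell-1)s$ and $\chi(\gamma)=\zeta^s$. Each eigenvalue
of $\sigma$ is of the form
\begin{equation}\label{digits}
\zeta^m,\quad\text{where $0\leq m\leq s$ and all digits of $m$ in base $\ell$
are $0$ or $1$.}
\end{equation}

\begin{lema}\label{sigma}
The element $\sigma$ satisfies conditions \textup{(b)} and \textup{(c)} of
Proposition \ref{group}.
\end{lema}

\begin{proof}
Choose $\iota$ with $\iota(\zeta)=\exp\bigl(2\pi i/((\ell-1)s)\bigr)$. It sends
the eigenvalues into an arc of length $2\pi/(\ell-1)<\pi/3$, which gives (c).

Suppose that the eigenvalues $\zeta^{m_1},\dots,\zeta^{m_4}$ form a geometric
progression. The integers $m_1+m_3$ and $2m_2$ are congruent modulo $(\ell-1)s$
and lie in $[0,2s]$, so they are equal. No carries occur, so comparing digits
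gives $m_1=m_2$, and all four eigenvalues coincide. Their square is then the
multiplier $\zeta^s$, so $2m_1=s$. This is impossible, because the digits of
$2m_1$ are even.
\end{proof}

By the Kronecker--Weber theorem, every character $G_\Q\to k^*$ can be written
as $\varepsilon\chi^i$, with $\varepsilon$ a Dirichlet character unramified at
$\ell$ and $0\leq i\leq\ell-2$. Its value at $\gamma$ is $\zeta^{is}$, and this
value determines $i$.

\subsection{Conductors, modularity and finiteness}

For a representation $U$ of $G_\Q$ over $k$, let $\cond(U)$ be its Artin
conductor away from $\ell$. The exponent of $p$ in it is
$\int_{-1}^\infty\operatorname{codim}U^{G_p^v}\,dv$, where the $G_p^v$ are the
upper ramification groups at $p$. The same formula on the rational Tate module
gives the conductor of $A$. Consequently
\begin{equation}\label{cond}
\begin{gathered}
\cond(V)\mid c,\qquad\cond(\det U)\mid\cond(U),\\
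\cond(U')\cond(U/U')\mid\cond(U)\quad\text{for stable }U'\subseteq U.
\end{gathered}
\end{equation}

We need one case of Serre's conjecture [Se 87], proved in [K-W 09] and [Ki 09].
That the weight is $2$ in this case is Proposition 4 of [Se 87].

\begin{teo}\label{kw}
Let $U$ be an irreducible two-dimensional representation of $G_\Q$ over $k$
with determinant $\chi$. Suppose that $U$ is finite at $\ell$, that is, comes
locally from a finite flat group scheme over $\Z_\ell$. Put $t=\cond(U)$. Then
there is an eigenform in $S_2(\Gamma_0(t))$ whose $T_p$-eigenvalue reduces,
modulo a fixed prime above $\ell$, to $\tr(\Frob p\mid U)$ for all
$p\nmid\ell t$.
\end{teo}

The next result serves only to show that the algorithm stops.

\begin{teo}[{[Fa 83]; see [De 85] and [Za 85]}]\label{faltings}
If $B$ is an abelian variety over a number field $K$ and $\End_K(B)=\Z$, then
$B[\ell]$ is an absolutely irreducible $G_K$-module for all but finitely many
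$\ell$.
\end{teo}

\section{Study of the Images}

Let $\ell\geq11$, $\ell\nmid c$, and suppose that $G_\ell\neq\GSp(4,\F_\ell)$.
As $\chi$ is surjective, $G_\ell$ does not contain $\Sp(4,\F_\ell)$. By
Proposition \ref{group} and Lemma \ref{sigma}, either $V$ is reducible, or
$G_\ell$ permutes two complementary planes transitively.

Suppose that $V$ has a stable subspace $U\neq0,V$, but no non-zero stable
totally isotropic subspace. Then $U\cap U^\perp=0$, so $U$ and $U^\perp$ are
non-degenerate planes. They are irreducible, because every line is isotropic.
This leaves the three cases below, in which $p$ denotes any prime not dividing
$\ell c$.

\subsection{Reducible case: an isotropic subspace}\label{iso}

Let $U\neq0$ be stable and totally isotropic, and write
$\det U=\varepsilon\chi^i$ as above. Evaluating at $\gamma$ and using
(\ref{digits}) gives $0\leq i\leq\dim U$. We have $U\subseteq U^\perp$ and
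$V/U^\perp\cong U^\vee\otimes\chi$, so $\cond(\varepsilon)^2\mid c$ by
(\ref{cond}). Thus $\cond(\varepsilon)\mid d$. If $q=p^f\equiv1\pmod d$, it
follows that $(\Frob p)^f$ has determinant $q^i$ on $U$.

If $U$ is a line, $(\Frob p)^f$ acts trivially on $U$ or on $V/U^\perp$, so
$\ell\mid\Pol_q(1)$. If $U$ is a plane, then for some $r\in k$ the reduction of
$\Pol_q(x)$ is
$$(x^2-rx+q)^2\quad(i=1),\qquad\text{or}\qquad
(x^2-rx+1)(x^2-qrx+q^2)\quad(i=0,2).$$
Accordingly $(a_q,b_q)$ reduces to $(2r,\ r^2+2q)$ or to
$((q+1)r,\ qr^2+q^2+1)$, and the second or the third factor of $R_p$ vanishes
modulo $\ell$. In every case
\begin{equation}\label{t1}
\ell\mid R_p .
\end{equation}

\subsection{Reducible case: two non-degenerate planes}

Let $V=U\oplus U^\perp$ with both planes stable and irreducible. By
(\ref{cond}) we may suppose that $t=\cond(U)$ satisfies $t\mid c$ and
$t^2\leq c$. The symplectic form shows that $\det U=\chi$. A model of $U$ over
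a finite field $\F_{\ell^n}$ is a Galois submodule of
$A[\ell]\otimes\F_{\ell^n}\cong A[\ell]^n$. Since $A$ has good reduction at
$\ell$, taking the schematic closure shows that $U$ is finite at $\ell$.

By Theorem \ref{kw}, $\tr(\Frob p\mid U)$ is the reduction of an eigenvalue of
$T_p$ on $S_2(\Gamma_0(t))$. This trace is $\lambda+p/\lambda$ for a root
$\lambda$ of $\Pol_p$ in $k$, so it is a root of $Q_p$. Hence
\begin{equation}\label{t2}
\ell\mid H_p .
\end{equation}

\subsection{Two planes that are interchanged}\label{swap}

The action on the pair of planes defines a non-trivial quadratic character
$\phi$, unramified at the primes not dividing $\ell c$. A matrix that
interchanges the planes has trace zero and is similar to its negative. By
condition (c), $\sigma$ is not similar to $-\sigma$. So $\phi(\gamma)=1$, and
$\phi$ is unramified at $\ell$. Thus $\phi\in\Phi$ and
\begin{equation}\label{t3}
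\ell\mid a_p\quad\text{whenever}\quad\phi(p)=-1 .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $\ell\notin\mathcal F$, both (\ref{t1}) and (\ref{t2}) fail at $p_0$, and
(\ref{t3}) fails at $p_\phi$ for each $\phi\in\Phi$. Hence
$G_\ell=\GSp(4,\F_\ell)$. Serre's lifting lemma says that for $\ell\geq5$ a
closed subgroup of $\GSp(4,\Z_\ell)$ whose reduction contains $\Sp(4,\F_\ell)$
contains $\Sp(4,\Z_\ell)$ ([Se 86]; see [Lo 16], 2.3). As the $\ell$-adic
cyclotomic character is surjective, $G_{\ell^\infty}=\GSp(4,\Z_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{serre}]
In each of the cases \ref{iso}--\ref{swap}, $V$ is reducible over $\Q$ or over
one of the finitely many quadratic fields defined by $\Phi$. By Theorem
\ref{faltings} this happens for only finitely many $\ell$. For the other primes
$\ell\geq11$ not dividing $c$, apply the lifting lemma as above.
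\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $K$ be the number field generated by the eigenvalues of the $T_p$,
$p\nmid c$, on the spaces that occur in $H_p$. By Theorem \ref{serre} there is
a prime $\ell\geq11$, $\ell\nmid c$, which splits completely in $K$ and has
$G_\ell=\GSp(4,\F_\ell)$. Choose a non-square $n\in\F_\ell$ and an element
$$g\in\SL(2,\F_{\ell^2})\subseteq\Sp(4,\F_\ell)$$
whose trace as a $2\times2$ matrix is $1+\sqrt n$.

The image of $G_\Q$ in $\GSp(4,\F_\ell)\times(\Z/4c\Z)^*$ has commutator
subgroup $\Sp(4,\F_\ell)\times1$ and maps onto $\F_\ell^*\times(\Z/4c\Z)^*$, so
it is the whole product. By Chebotarev's theorem, every invertible class modulo
$4c$ contains a prime $p\neq\ell$ with $\bar\rho_\ell(\Frob p)$ conjugate to
$g$. For such $p$,
$$p\equiv1,\qquad a_p\equiv2,\qquad b_p\equiv3-n,\qquad
Q_p(y)\equiv(y-1)^2-n\pmod\ell .$$
In particular $a_p\neq0$. Each $\phi\in\Phi$ has conductor dividing $4c$, so a
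class on which $\phi=-1$ provides $p_\phi$.

Since $Q_p$ has no root in $\F_\ell$, it has no root in the ring of integers of
$K$, and so $H_p\neq0$. If moreover $p\equiv1\pmod{4c}$, then $q=p$ and
$R_p\equiv(1-n)\cdot4n\cdot4n\not\equiv0\pmod\ell$. This provides $p_0$.
\end{proof}

\section{An example}

The jacobian of the curve
$$C:\quad y^2+(x^3+1)y=x^2+x$$
has endomorphism ring $\Z$ and conductor $c=249=3\cdot83$ (see [BBK+ 24]). Here
the algorithm can be carried out by hand. We have $d=1$, and $H_p=1$ because
there are no cusp forms of weight $2$ and level $1$ or $3$. The curve has
$5,6,30,11,19$ points over the fields with $2,5,25,11,17$ elements
respectively, so
$$a_2=-2,\qquad(a_5,b_5)=(0,2),\qquad a_{11}=1,\qquad a_{17}=-1 .$$
Take $p_0=5$, for which $R_5=28\cdot32\cdot864=2^{12}\cdot3^3\cdot7$. The set
$\Phi$ corresponds to the fields $\Q(\sqrt{-3})$, $\Q(\sqrt{-83})$ and
$\Q(\sqrt{249})$. The prime $2$ is inert in the first two, and both $11$ and
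$17$ are inert in the third. Applying Theorem \ref{main} once with $11$ and
once with $17$, we obtain
$$G_{\ell^\infty}=\GSp(4,\Z_\ell)\qquad\text{for all }
\ell\notin\{2,3,5,7,83\}.$$
This is the set that the first algorithm of [BBK+ 24] returns for this curve.

\section{Bibliography}

\begin{description}
\item[{[A-D-W 16]}] Arias-de-Reyna, S., Dieulefait, L., Wiese, G.,
\emph{Classification of subgroups of symplectic groups over finite fields
containing a transvection}, Demonstr. Math. \textbf{49} (2016);
arXiv:1405.1258

\item[{[BBK+ 24]}] Banwait, B., Brumer, A., Kim, H.J., Klagsbrun, Z., Mayle,
J., Srinivasan, P., Vogt, I., \emph{Computing nonsurjective primes associated
to Galois representations of genus $2$ curves}, Contemp. Math. \textbf{796}
(2024); arXiv:2301.02222

\item[{[Bl 17]}] Blichfeldt, H., \emph{Finite collineation groups}, University
of Chicago Press (1917)

\item[{[B-K 94]}] Brumer, A., Kramer, K., \emph{The conductor of an abelian
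variety}, Compositio Math. \textbf{92} (1994) 227--248

\item[{[De 85]}] Deligne, P., \emph{Preuve des conjectures de Tate et de
Shafarevitch (d'apr\`es G. Faltings)}, Ast\'erisque \textbf{121--122} (1985)
25--41

\item[{[Di 02]}] Dieulefait, L., \emph{Explicit determination of the images of
the Galois representations attached to abelian surfaces with $\End(A)=\Z$},
Experiment. Math. \textbf{11} (2002) 503--512; arXiv:math/0110340

\item[{[Fa 83]}] Faltings, G., \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983) 349--366

\item[{[Fe 66]}] Feit, W., \emph{Groups with a cyclic Sylow subgroup}, Nagoya
Math. J. \textbf{27} (1966) 571--584

\item[{[Fr 11]}] Frobenius, G., \emph{\"Uber den von L. Bieberbach gefundenen
Beweis eines Satzes von C. Jordan}, Sitzungsber. Preuss. Akad. Wiss. (1911)
241--248

\item[{[Gr 64]}] Green, J.A., \emph{A transfer theorem for modular
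representations}, J. Algebra \textbf{1} (1964) 73--84

\item[{[Ha 11]}] Hall, C., \emph{An open image theorem for a general class of
abelian varieties}, Bull. London Math. Soc. \textbf{43} (2011);
arXiv:0803.1682

\item[{[Ka 03]}] Kawamura, T., \emph{The effective surjectivity of mod $l$
Galois representations of $1$- and $2$-dimensional abelian varieties with
trivial endomorphism ring}, Comment. Math. Helv. \textbf{78} (2003) 486--493

\item[{[K-W 09]}] Khare, C., Wintenberger, J-P., \emph{Serre's modularity
conjecture I, II}, Invent. Math. \textbf{178} (2009) 485--504, 505--586

\item[{[Ki 09]}] Kisin, M., \emph{Modularity of $2$-adic Barsotti--Tate
representations}, Invent. Math. \textbf{178} (2009) 587--634

\item[{[Lo 16]}] Lombardo, D., \emph{Explicit surjectivity of Galois
representations attached to abelian surfaces and $\GL_2$-varieties}, J. Algebra
\textbf{460} (2016); arXiv:1411.1703

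\item[{[Mi 14]}] Mitchell, H., \emph{The subgroups of the quaternary abelian
linear group}, Trans. Amer. Math. Soc. \textbf{15} (1914) 379--396

\item[{[Ra 74]}] Raynaud, M., \emph{Sch\'emas en groupes de type
$(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974) 241--280

\item[{[Se 72]}] Serre, J-P., \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972)
259--331

\item[{[Se 77]}] Serre, J-P., \emph{Linear representations of finite groups},
Springer-Verlag (1977)

\item[{[Se 86]}] Serre, J-P., \emph{Lettre \`a Marie-France Vign\'eras du
10/2/1986}, in \emph{Oeuvres}, vol. 4, Springer-Verlag (2000)

\item[{[Se 87]}] Serre, J-P., \emph{Sur les repr\'esentations modulaires de
degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$}, Duke Math. J. \textbf{54}
(1987) 179--230

\item[{[Za 85]}] Zarhin, Yu.G., \emph{A finiteness theorem for unpolarized
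abelian varieties over number fields with prescribed places of bad reduction},
Invent. Math. \textbf{79} (1985) 309--321

\item[{[Zy 19]}] Zywina, D., \emph{An effective open image theorem for abelian
varieties}, arXiv:1910.14171
\end{description}

\end{document}
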